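\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rems}[theorem]{Remarks}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dv}{\mathrm{div}}

\title[Points of bounded degree and level structures]{Points of bounded degree on varieties supporting a variation of Hodge structures with level structures}
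\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a variety over $\bar\bQ$ carrying an integral polarized variation of Hodge structures. We show that, on a deep enough level cover of $X$, the proximity of a point of degree at most $d$ to the locus where the Hodge structure degenerates is at most $\epsilon$ times its height, up to a constant. There is no exceptional set, and the level depends neither on the number field nor on the finite set of places. If $X$ is affine and the variation degenerates along the whole boundary, it follows that the cover has finitely many integral points of degree at most $d$ over any number field. For cubic fourfolds and quartic surfaces this gives Shafarevich theorems in which the field of definition varies. The proof has two steps. Boundary divisors split into many components in level covers, which produces sections vanishing to high order near any boundary point. These sections are then fed into the subspace theorem on symmetric powers.
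\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $X$ be an algebraic variety carrying an integral polarized variation of Hodge structures $\bV$ of rank $r$. Let $X(n)\to X$ be the finite \'etale cover parametrizing the bases of $\bV_\bZ/n\bV_\bZ$. When the period map has discrete fibres, Brunebarbe \cite{Bru} showed that these covers become more and more hyperbolic: for large primes $p$, all subvarieties of $X(p)$ are of general type and of large volume. His model is the growth of the gonality of modular curves \cite{Abr}.

For a curve, large gonality has an arithmetic meaning. By Frey's theorem \cite{Frey}, a curve of gonality greater than $2d$ has finitely many points of degree at most $d$ over any number field. This is much stronger than finiteness over each fixed field, because the fields of degree $d$ have unbounded ramification. For the same reason, the methods of Faltings \cite{Fal} and Lawrence--Venkatesh \cite{LV}, which start from Hermite's theorem, do not reach such points.

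In this paper we prove results of this kind in any dimension, for Diophantine approximation and for integral points. Unless otherwise stated, varieties are defined over $\bar\bQ\subset\bC$. We fix a projective variety $\bar X$ containing $X$ as a dense open subset, an ample line bundle $A$ on $\bar X$, and a closed subscheme $Z\subset\bar X$ disjoint from $X$.

\begin{defn}\label{def:deg}
We say that $\bV$ \emph{degenerates along $Z$} if, for every smooth pointed complex curve $(C,0)$ and every morphism $C\to\bar X_\bC$ sending $C-\{0\}$ into $X$ and $0$ into $Z$, one of the following holds:
\begin{enumerate}
\item the local monodromy at $0$ has infinite order;
\item it has finite order and, once the variation is extended over $0$ after a ramified base change, some flat rational tensor is a Hodge class at $0$ but not on a whole neighbourhood of $0$.
\end{enumerate}
\end{defn}

\begin{ex}\label{ex:infinite}
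Let $\bar X$ be smooth with simple normal crossing boundary, and let $Z$ be the union of the components with infinite local monodromy. Then $\bV$ always degenerates along $Z$. Indeed, the weight filtration is constant on an open monodromy cone \cite{CK}, so a positive combination of monodromy logarithms vanishes only if they all do.
\end{ex}

Let $h$ be the absolute logarithmic height attached to $A$. For a finite set $S$ of places of a field of definition, let $m_S(\cdot,Z)$ be the proximity function of $Z$, recalled in \S\ref{ss:weil}. We use the same notation for their pullbacks to covers of $X$. Our main result is the following.

\begin{theorem}\label{main}
Assume that $\bV$ degenerates along $Z$. Let $\ell$ be a prime, $d\geq1$ an integer and $\epsilon>0$. There is a power $n_0$ of $\ell$ with the following property. For every multiple $n$ of $n_0$, every model of $(\bar X,A,Z,X(n)\to X)$ over a number field $K$, and every finite set $S$ of places of $K$, there is a constant $c$ such that
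\[ m_S(x,Z)\leq\epsilon\, h(x)+c \]
for all $x\in X(n)(\bar K)$ with $[K(x):K]\leq d$.
\end{theorem}

The condition that $\bV$ degenerates along the whole boundary $\bar X-X$ does not depend on $\bar X$. It holds for instance when the period map is proper, since the period map extends over a puncture with finite monodromy.

\begin{cor}\label{finite}
Assume that $X$ is affine and that $\bV$ degenerates along the whole boundary. Given a prime $\ell$ and an integer $d$, there is a power $n_0$ of $\ell$ such that, for every multiple $n$ of $n_0$, every number field of definition $K$ and every finite set $S$ of places containing the archimedean ones, $X(n)$ has only finitely many $S$-integral points of degree at most $d$ over $K$.
\end{cor}

Here one fixes any finite $K$-morphism $u:X\to\bA^m$, for example a closed embedding. A point of $X(n)$ is $S$-integral if its image in $\bA^m$ has coordinates integral over $\cO_{K,S}$.

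We give two applications. The first is a Shafarevich theorem over varying fields. Over a fixed field, finiteness is due to Andr\'e \cite{And} and rests on \cite{Fal}.

\begin{theorem}\label{cubic}
For every $d$ there is an integer $n$ with the following property. Let $K$ be a number field and $S$ a finite set of places of $K$. Consider the smooth cubic fourfolds $F$, defined over extensions $L/K$ of degree at most $d$, such that $F$ has good reduction as a hypersurface outside $S$ and $\mathrm{Gal}(\bar K/L)$ acts trivially on $\HH^4(F_{\bar K},\bZ/n(2))$. They fall into finitely many $\bar K$-isomorphism classes. The same holds for smooth quartic surfaces, with $\HH^2(F_{\bar K},\bZ/n(1))$.
\end{theorem}

The second concerns the moduli space $A_g(n)$ of principally polarized abelian varieties with a symplectic level-$n$ structure. In this case all levels are allowed and the rate is explicit.

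\begin{theorem}\label{siegel}
Let $Z$ be the reduced boundary of the Satake compactification of $A_g$, and let $A$ be a fixed ample power of the Hodge bundle. There is a constant $C_g$ such that, for all $n\geq3$, all $d$, every number field of definition $K$ and every finite set $S$ of places,
\[ m_S(x,Z)\leq \frac{C_g\,(d+1)!}{n}\,h(x)+O(1) \]
on the set of all points $x$ of $A_g(n)$ of degree at most $d$ over $K$.
\end{theorem}

\begin{rems}
\begin{enumerate}
\item In Corollary \ref{finite} the level has to grow with $d$. By Noether normalization, any affine variety of positive dimension has infinitely many integral points of some bounded degree.
\item One would like Corollary \ref{finite} for every variety with a quasi-finite period map. We do not prove this. Theorem \ref{main} controls only the boundary, and affineness is what turns it into a bound for the height. In particular we obtain no finiteness statement for $A_g(n)$ when $g\geq2$. We also do not know whether the hypothesis of Corollary \ref{finite} can be met for hypersurfaces of arbitrary degree and dimension.
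\item The additive constants are ineffective, since they come from the subspace theorem.
\end{enumerate}
\end{rems}

The closest earlier results are those of Levin. He determined which affine curves have infinitely many integral points of bounded degree \cite{Lev16}. In higher dimension he treated divisors with many ample components \cite{Lev09,Lev15}. Our boundary components are far from ample: in dimension at least two, an ample divisor stays connected in every connected finite cover. Level covers were used to \emph{count} integral points over a fixed field in \cite{ELV,BM}. Runge's method, in which the number of places is restricted, was applied to Siegel varieties in \cite{LeF}.

The proof of Theorem \ref{main} combines an arithmetic statement and a geometric one, which we now state.

\subsection{A Wirsing inequality in higher dimension}
The two statements are linked by the following notion, which does not involve $\bV$.

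\begin{defn}\label{def:pos}
Let $M>0$ be rational. A morphism $\varphi:W\to\bar X$ from a normal integral projective variety is \emph{$M$-positive} if the preimage $\varphi^*Z$ is an effective Cartier divisor and, for every $w\in W$, there are $k\geq1$ and a nonzero section $s\in\HH^0(W,\varphi^*A^{\otimes k})$ such that
\[ \dv(s)\geq kM\,\varphi^*Z\quad\text{on a neighbourhood of }w. \]
A finite morphism $X'\to X$ is \emph{$M$-positive} if, for every morphism $W^\circ\to X'$ from an integral variety, the composite $W^\circ\to\bar X$ becomes an $M$-positive morphism on some normal projective birational model of $W^\circ$.
\end{defn}

The section $s$ is allowed to depend on $w$. So $M$ can be large even when $A-MZ$ is not pseudoeffective.

\begin{theorem}\label{wirsing}
Let $X'\to X$ be finite and $M$-positive. For every model over a number field $K$, every finite set $S$ of places and every $d$,
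\[ m_S(x,Z)\leq\frac{6\,(d\dim X+1)\,d!}{M}\,h(x)+O(1) \]
on the set of all points $x$ of $X'$ of degree at most $d$ over $K$.
\end{theorem}

We apply the subspace theorem with bases adapted to the boundary, following Faltings--W\"ustholz \cite{FW} and Corvaja--Zannier \cite{CZ}; see \cite{RV} for a general form of the method. Symmetric powers are the usual way to reach points of bounded degree, as in \cite{Frey,Lev09,Lev15}.

\subsection{Increasing positivity along the boundary}

\begin{theorem}\label{positivity}
Assume that $\bV$ degenerates along $Z$. For every prime $\ell$ and every $M$, there is a power $n_0$ of $\ell$ such that $X(n)\to X$ is $M$-positive whenever $n_0$ divides $n$.
\end{theorem}

For curves, the idea of multiplying the points at infinity by an \'etale cover is the one in the Corvaja--Zannier proof of Siegel's theorem \cite{CZ}. McKinnon and Roth \cite{MR} used \'etale covers in a similar way for approximations to a point.

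\section{Preliminaries in Hodge theory}

We use three classical facts about an integral polarized variation on a smooth complex variety.
\begin{itemize}
\item The identity component of the Zariski closure of the monodromy group is semisimple \cite[4.2.9]{Del}, \cite[\S7]{Sch}.
\item The variation extends over a smooth boundary divisor around which the monodromy is trivial \cite[Theorem 9.5]{Gri}.
\item A monodromy invariant tensor that is a Hodge class at one point is a Hodge class everywhere \cite[Theorem 7.22]{Sch}.
\end{itemize}

Let $Y^\circ\subset X$ be a smooth irreducible locally closed subvariety. Choose a smooth projective compactification $\tilde Y$ with simple normal crossing boundary such that the inclusion extends to $\varphi:\tilde Y\to\bar X$. Let $\Gamma\subset\Gl(r,\bZ)$ be the monodromy group of $\bV$ on $Y^\circ$.

For a boundary component $E$, let $E^\circ$ be the complement in $E$ of the other components. Let $\Gamma_E\subset\Gamma$ be the image of the fundamental group of a punctured tubular neighbourhood of $E^\circ$. It is well defined up to conjugation.

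\begin{prop}\label{small}
If $\bV$ degenerates along $Z$ and $\varphi(E)\subset Z$, then the Zariski closure of $\Gamma_E$ has smaller dimension than that of $\Gamma$.
\end{prop}

\begin{proof}
Let $G$ be the identity component of the Zariski closure of $\Gamma$, and suppose that the closure of $\Gamma_E$ contains $G$. The local monodromy $T$ around $E$ is central in $\Gamma_E$. Some power of $T$ therefore lies in the centre of $G$, which is finite. So $T$ has finite order.

Take the finite \'etale cover of $Y^\circ$ given by a torsion-free subgroup of finite index of $\Gamma$ contained in $G$. The normalization of $Y^\circ\cup E^\circ$ in this cover is a smooth variety $Y^+$. The local monodromies above $E^\circ$ are trivial, so $\bV$ extends to $Y^+$. Let $E^+\subset Y^+$ be a component above $E^\circ$. The monodromy group of $\bV$ on $E^+$ has finite index in a conjugate of $\Gamma_E$, so it is Zariski dense in $G$.

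Let $e\in E^+(\bC)$ be very general. Then every Hodge tensor at $e$ remains Hodge under parallel transport in $E^+$. Apply Definition \ref{def:deg} to a curve through $e$ transverse to $E^+$. We get a rational tensor $t$ which is Hodge at $e$, but not at all nearby points of $Y^+$.

The orbit of $t$ under $\pi_1(E^+,e)$ consists of Hodge classes which lie in a lattice and have the same norm for the polarization. It is therefore finite. Since $G$ is connected, $G$ fixes $t$, and so does $\pi_1(Y^+,e)$. Hence $t$ is Hodge everywhere on $Y^+$, a contradiction.
\end{proof}

\begin{cor}\label{split}
In the situation of Proposition \ref{small}, let $\tilde Y_a$ be the normalization of $\tilde Y$ in a connected component of $Y^\circ\times_XX(\ell^a)$. Then $\tilde Y_a\to\tilde Y$ is Galois, and the number of irreducible components above $E$ tends to infinity with $a$.
\end{cor}

\begin{proof}
The Galois group is the image of $\Gamma$ in $\Gl(r,\bZ/\ell^a)$. The number of components is the index in it of the image of $\Gamma_E$. This index does not decrease with $a$. If it were bounded, the closure of $\Gamma_E$ in $\Gl(r,\bZ_\ell)$ would have finite index in the closure of $\Gamma$. The two Zariski closures would then have the same dimension.
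\end{proof}

\section{A Wirsing inequality in higher dimension}

In this section we prove Theorem \ref{wirsing}.

\subsection{Weil functions and the subspace theorem}\label{ss:weil}
For a place $v$ of a number field $K$, let $|\cdot|_v$ be the absolute value on $\bar K_v$ extending the usual one on $\bQ$, and put $n_v=[K_v:\bQ_v]/[K:\bQ]$.

An ideal sheaf $\mathfrak a$ on a projective $K$-variety $W$ has a Weil function $\lambda_{\mathfrak a,v}$, defined on $W(\bar K_v)$ outside the zeros of $\mathfrak a$ \cite{Sil}. Up to bounded functions, Weil functions are nonnegative, commute with pullback, and satisfy
\[ \lambda_{\mathfrak{ab},v}=\lambda_{\mathfrak a,v}+\lambda_{\mathfrak b,v},\qquad \lambda_{\mathfrak a+\mathfrak b,v}=\min(\lambda_{\mathfrak a,v},\lambda_{\mathfrak b,v}). \]
In particular, a smaller ideal has a larger Weil function. We also index them by subschemes, or by sections of line bundles. For $x\in X(\bar K)$ we put
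\[ m_S(x,Z)=\frac1{[K(x):K]}\sum_{v\in S}n_v\sum_{\sigma}\lambda_{Z,v}(\sigma x), \]
where $\sigma$ runs over the $K$-embeddings of $K(x)$ in $\bar K_v$.

We use the theorem of Schmidt and Schlickewei in the following form. It follows from \cite[Theorem 7.2.2]{BG}, applied to each of the finitely many ways of choosing a basis at every place of $S$.

\begin{theorem}\label{subspace}
Let $\cB_1,\dots,\cB_J$ be bases of the space of linear forms on $K^R$, and let $S$ be a finite set of places. For all $z\in\bP^{R-1}(K)$ outside finitely many hyperplanes,
\[ \sum_{v\in S}n_v\max_j\sum_{l\in\cB_j}\lambda_{l,v}(z)\leq(R+1)\,h(z)+O(1). \]
\end{theorem}

\begin{lem}\label{sections}
Let $V$ be a geometrically integral projective $K$-variety of dimension $q\geq1$. Let $P$ be an ample line bundle on $V$, and let $t_1,\dots,t_J$ be nonzero sections of $P$. For all $y\in V(K)$ outside a proper closed subset,
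\[ \sum_{v\in S}n_v\max_j\lambda_{t_j,v}(y)\leq6(q+1)\,h_P(y)+O(1). \]
\end{lem}

\begin{proof}
We may replace $P$ and the $t_j$ by a common power. Since $(q/(q+1))^q>1/3$, we may thus assume that $P$ is very ample and that
\[ h^0(V,P^{\otimes q})\geq R/3,\qquad\text{where } R=h^0(V,P^{\otimes(q+1)}). \]
For each $j$, multiply a basis of $\HH^0(V,P^{\otimes q})$ by $t_j$, and complete it to a basis $\cB_j$ of $\HH^0(V,P^{\otimes(q+1)})$. Then
\[ \sum_{l\in\cB_j}\lambda_{l,v}\geq\frac R3\,\lambda_{t_j,v}-O(1). \]
Apply Theorem \ref{subspace} to the embedding given by $P^{\otimes(q+1)}$, whose image lies in no hyperplane. The lemma follows since $R+1\leq2R$.
\end{proof}

\subsection{Pulling back positivity}
By quasi-compactness, finitely many sections suffice in Definition \ref{def:pos}. After raising them to powers, we may assume that they have a common $k$ and that $kM$ is an integer. We call such a finite set of sections a \emph{witness}. The next lemma follows by pulling back these sections.

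\begin{lem}\label{pullback}
Let $\varphi:W\to\bar X$ be $M$-positive, with a witness $s_1,\dots,s_J$. Let $\psi:W'\to W$ be a morphism from a normal integral projective variety such that no $\psi^*s_j$ is zero. Then $\varphi\circ\psi$ is $M$-positive.\qed
\end{lem}

Note that the zero loci of the $s_j$ cover $\varphi^*Z$. So $\psi(W')$ is not contained in $\varphi^*Z$, and $\psi^*\varphi^*Z$ is again a Cartier divisor.

\subsection{Proof of Theorem \ref{wirsing}}
Let $c_0$ be the coefficient of $h(x)$ in the statement. If the theorem fails, there are points $x_i$ of $X'$, all of the same degree $e\leq d$ over $K$, such that
\begin{equation}\label{bad}
m_S(x_i,Z)-c_0\,h(x_i)\longrightarrow+\infty.
\end{equation}

\medskip\noindent\emph{Step 1: passing to the symmetric power.}
By Zariski's main theorem, $X'\to X$ extends to a finite morphism $\pi:\bar X'\to\bar X$, with $X'$ open in $\bar X'$. The line bundle $(\pi^*A)^{\boxtimes e}$ descends to an ample line bundle $L$ on $\Sym^e\bar X'$.

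The sum of the conjugates of $x_i$ is a $K$-point $y_i$ of $\Sym^eX'$. For $y=z_1+\dots+z_e$ in $(\Sym^eX')(\bar K_v)$, put $\mu_v(y)=\sum_a\lambda_{Z,v}(\pi z_a)$. Then
\begin{equation}\label{dictionary}
\sum_{v\in S}n_v\,\mu_v(y_i)=e\,m_S(x_i,Z),\qquad h_L(y_i)=e\,h(x_i)+O(1).
\end{equation}
The left-hand sides do not change if we replace $K$ by a finite extension and $S$ by the places above it. We do so freely from now on.

Let $V_0$ be a minimal closed subset containing $y_i$ for infinitely many $i$, and keep only these indices. Then $V_0$ is irreducible, and each proper closed subset of $V_0$ contains $y_i$ for finitely many $i$ only. By \eqref{bad}, $q=\dim V_0$ is positive. Also $q\leq d\dim X$. Let $V$ be the normalization of $V_0$. All but finitely many $y_i$ lift to $V(K)$, and we keep the same name for the lifts.

\medskip\noindent\emph{Step 2: constructing sections on $V$.}
Let $W_0$ be the normalization of an irreducible component of the preimage of $V_0$ in $(\bar X')^e$ which maps onto $V_0$. The finite morphism $W_0\to V$ is Galois. Its group $H$ is a subquotient of $\mathfrak S_e$, so it has order $\delta\leq d!$.

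The generic point of $W_0$ maps to $(X')^e$. We may therefore apply the $M$-positivity of $X'$ to each of the $e$ projections. By Lemma \ref{pullback}, there is a single normal projective birational model $W\to W_0$ on which all the induced maps $\varphi_a:W\to\bar X$ are $M$-positive.

Put $D=\sum_a\varphi_a^*Z$, and multiply together witnesses for the $\varphi_a$. We obtain an open cover $W=\bigcup_jU_j$ and nonzero sections $s_1,\dots,s_J$ of the pullback of $L^{\otimes k}$, with $kM\in\bZ$, such that $\dv(s_j)\geq kMD$ on $U_j$.

Since $W_0$ is normal, each $s_j$ comes from a section on $W_0$. The product of its $H$-conjugates is a nonzero section $t_j\in\HH^0(V,L^{\otimes k\delta})$. The pullback of $t_j$ to $W$ is divisible by $s_j$.

\medskip\noindent\emph{Step 3: the inequality.}
Let $\mathfrak a_j\subset\cO_W$ be the ideal of local functions $f$ such that $fs_j$ vanishes on $kMD$. It is the unit ideal on $U_j$, so $\sum_j\mathfrak a_j=\cO_W$. On $W(\bar K_v)$ we thus have
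\[ \lambda_{\mathfrak a_j,v}+\lambda_{s_j,v}\geq kM\lambda_{D,v}-O(1),\qquad\min_j\lambda_{\mathfrak a_j,v}=O(1). \]
For $i$ large, no $t_j$ vanishes at $y_i$. Choose $w\in W(\bar K_v)$ above $y_i$. Then $\lambda_{D,v}(w)=\mu_v(y_i)+O(1)$, and so
\[ \max_j\lambda_{t_j,v}(y_i)\geq\max_j\lambda_{s_j,v}(w)-O(1)\geq kM\mu_v(y_i)-O(1). \]
Now apply Lemma \ref{sections} with $P=L^{\otimes k\delta}$. For all but finitely many $i$ it gives
\[ kM\sum_{v\in S}n_v\,\mu_v(y_i)\leq6(q+1)\,k\delta\,h_L(y_i)+O(1). \]
We have $6(q+1)\delta/M\leq c_0$, and $h$ is bounded below. By \eqref{dictionary}, this contradicts \eqref{bad}.\qed

\section{Level structure covers}

In this section we prove Theorem \ref{positivity}. We may assume that $M$ is an integer.

\subsection{Covers in which a divisor splits}

\begin{prop}\label{count}
Let $\tilde Y$ be a smooth integral projective variety of dimension $q\geq1$, with a simple normal crossing divisor $B$. Let $P$ be a nef and big line bundle, $D$ an effective divisor supported on $B$, and $M\geq1$ an integer. There is an integer $r_0$ with the following property.

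Let $\pi:Y'\to\tilde Y$ be a finite Galois cover, \'etale outside $B$, with $Y'$ normal and integral. Assume that there are at least $r_0$ irreducible components above each component of $D$. Then for every $y\in Y'$ there are $k\geq1$ and a nonzero section $s$ of $\pi^*P^{\otimes k}$ such that $\dv(s)\geq kM\pi^*D$ near $y$.
\end{prop}

\begin{proof}
We write line bundles additively. Let $E$ be a component of $D$, let $b$ be its coefficient in $MD$, and let $r_E$ be the number of components above $E$.

Locally in the analytic topology, $Y'$ is a quotient of a polydisc obtained by extracting roots of the equations of $B$. Since $E$ is smooth, its preimage is therefore locally irreducible. So the irreducible components above $E$ are pairwise disjoint.

Let $F$ be a connected component of the Cartier divisor $\pi^*E$, with its scheme structure. Then $F$ is a Cartier divisor with irreducible support, and
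\[ \cO_F(F)=\pi^*\cO(E)|_F. \]
As $Y'$ is normal, $F$ has no embedded points. So $\mathcal F=\pi_*\cO_F$ is a torsion-free sheaf on $E$. The Galois group permutes the components above $E$ transitively, so $\mathcal F$ has rank $\deg(\pi)/r_E$.

Filtering by the order of vanishing along $F$, we see that the sections of $k\pi^*P$ which vanish on $kbF$ form a subspace of codimension at most
\[ \sum_{j=0}^{kb-1}h^0\bigl(E,\mathcal F(kP-jE)\bigr). \]
Fix a very ample $H$ on $\tilde Y$ such that $H-P$ and $H+E$ are very ample. For $0\leq j\leq kb$, the difference
\[ k(1+b)H-(kP-jE)=k(H-P)+j(H+E)+(kb-j)H \]
has a section which does not vanish identically on $E$. So each term of the sum is at most $h^0(E,\mathcal F(k(1+b)H))$. As $k\to\infty$ with $\pi$ fixed, the codimension is thus at most
\[ \frac{\deg\pi}{r_E}\,c_E\,k^q+O(k^{q-1}),\qquad c_E=\frac{b(1+b)^{q-1}(H^{q-1}\cdot E)}{(q-1)!}. \]
The constant $c_E$ does not depend on $\pi$. On the other hand,
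\[ h^0(Y',k\pi^*P)=\deg(\pi)\,\frac{(P^q)}{q!}\,k^q+O(k^{q-1}). \]

Choose $r_0>q!\sum_Ec_E/(P^q)$. For each $E$, at most one divisor $F$ above $E$ passes through $y$. For $k$ large there is therefore a nonzero section which vanishes on $kbF$ for all these $F$ at once. Near $y$, the sum of the divisors $bF$ is $M\pi^*D$.
\end{proof}

\subsection{Proof of Theorem \ref{positivity}}
We prove the following claim for every closed subset $Y\subset X$, by noetherian induction.

\begin{quote}
There is a power $n_Y$ of $\ell$ such that, if $n_Y$ divides $n$ and $W^\circ\to X(n)$ is a morphism from an integral variety whose image lies over $Y$, then $W^\circ\to\bar X$ has an $M$-positive model.
\end{quote}

The case $Y=X$ is the theorem. By treating the components separately, we may assume that $Y$ is irreducible. If $Y$ is a point, the pullback of $Z$ is empty and there is nothing to prove.

Otherwise, let $Y^\circ$ be the smooth locus of $Y$. Choose a smooth projective compactification $\tilde Y$ of $Y^\circ$ with simple normal crossing boundary, such that the inclusion extends to $\varphi:\tilde Y\to\bar X$ and $D=\varphi^*Z$ is a Cartier divisor. The line bundle $P=\varphi^*A$ is nef and big.

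By Corollary \ref{split} and Proposition \ref{count}, there is an integer $a$ such that all the finitely many morphisms $\tilde Y_a\to\bar X$ are $M$-positive. Choose a witness for each of them. Let $Y_1$ be the union of $Y-Y^\circ$ and of the points of $Y^\circ$ lying under a zero of one of these sections. It is a proper closed subset of $Y$. Put $n_Y=\max(\ell^a,n_{Y_1})$.

Let $W^\circ\to X(n)$ be as in the claim. If its image lies over $Y_1$, we conclude by induction. If not, composing with $X(n)\to X(\ell^a)$ gives a rational map from $W^\circ$ to one of the $\tilde Y_a$. No section of the witness vanishes at the image of the generic point. Resolve this map on a normal projective model of $W^\circ$, and apply Lemma \ref{pullback}.\qed

\section{Proof of Theorem \ref{main} and Corollary \ref{finite}}

To prove Theorem \ref{main}, choose an integer
\[ M\geq 6\,(d\dim X+1)\,d!/\epsilon, \]
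and let $n_0$ be given by Theorem \ref{positivity}. This choice involves only varieties over $\bar\bQ$, so it is independent of $K$ and $S$. If $n_0$ divides $n$, Theorem \ref{wirsing} applies to $X(n)\to X$. Since $h$ is bounded below, it gives the required inequality.

For Corollary \ref{finite}, fix once and for all a closed embedding $X\subset\bA^{m_0}$. Let $\bar X$ be the closure of $X$ in $\bP^{m_0}$, let $A=\cO(1)$, and let $Z$ be the hyperplane section at infinity. Let $n_0$ be given by Theorem \ref{main} for $\epsilon=1/2$.

Let $K$, $S$ and $u$ be given. Enlarging $K$ and $S$ only enlarges the set of points considered, so we may assume that the embedding is defined over $K$. Its coordinates $f_1,\dots,f_{m_0}$ are integral over $K[u]$. After enlarging $S$ again, they are integral over $\cO_{K,S}[u]$, so they take $S$-integral values at every $S$-integral point $x$.

We may take $\lambda_{Z,v}=\log\max(1,|f_1|_v,\dots,|f_{m_0}|_v)$. Then $h(x)=m_S(x,Z)$ for such a point. If moreover $x$ has degree at most $d$, Theorem \ref{main} gives $h(x)\leq2c$. By Northcott's theorem these points have finitely many images in $X$, and $X(n)\to X$ is finite.\qed

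\section{Applications}

\subsection{Application to moduli of abelian varieties}
We prove Theorem \ref{siegel}. Here $X=A_g$, $\bar X$ is the Satake compactification, and $A$ is the line bundle of modular forms of some weight $k_0$. By Theorem \ref{wirsing}, it is enough to prove the following.

\begin{prop}
There is a rational number $c_g>0$ such that $A_g(n)\to A_g$ is $(c_gn)$-positive for every $n\geq3$.
\end{prop}

The proof is a geometric form of the classical substitution $\tau\mapsto n\tau$.

\begin{proof}
For an integral positive semidefinite symmetric $g\times g$ matrix $b$, put $m(b)=\min_T\mathrm{tr}(Tb)$, where $T$ runs over the positive definite half-integral matrices. The function $m$ is $\Gl(g,\bZ)$-invariant, homogeneous and superadditive. It is at least $1$ when $b\neq0$.

Consider a semistable one-parameter degeneration with monodromy pairing $b$. We use two facts, for which we refer to \cite[Chapters IV and V]{FC}.
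\begin{enumerate}
\item A cusp form of level one vanishes to order at least $m(b)$, as a section of a power of the Hodge bundle. This is read off from its Fourier expansion.
\item The pullback of $Z$ has order at most $c\,m(b)$, where the integer $c$ depends only on $g$. Indeed, fix a smooth toroidal compactification of the moduli stack. There the ideal of $Z$ contains the $c$-th power of the ideal of the reduced boundary, for some $c$. Write $b=\sum a_j\rho_j$ in terms of the generators of a cone. The reduced boundary then has order $\sum a_j\leq m(b)$.
\end{enumerate}
Fix $k$ such that the cusp forms of weight $kk_0$ have no common zero on $A_g$.

Let $W^\circ\to A_g(n)$ be a morphism from an integral variety, which we may shrink, and let $\cA\to W^\circ$ be the associated abelian scheme. Choose a smooth projective compactification $W$ with simple normal crossing boundary, on which the map extends to $\varphi:W\to\bar X$ with $\varphi^*Z$ Cartier. Since $n\geq3$, the local monodromies are unipotent.

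Fix $w\in W$. Let $E_i$ be the boundary components through $w$, with monodromy logarithms $N_i$ and monodromy pairings $b_i$. Let $H$ be the first integral homology group of a fibre near $w$. The images of the $N_i$ span an isotropic subspace. Choose a primitive Lagrangian sublattice $\Lambda\subset H$ containing them.

The level structure makes $\cA[n]$ constant. So $\frac1n\Lambda/\Lambda$ extends to a maximal isotropic subgroup of $\cA[n]$ over all of $W^\circ$. Let $\cA'$ be the quotient. It is principally polarized, with homology $H+\frac1n\Lambda$ and $n$ times the original symplectic form. Hence its monodromy pairing along $E_i$ is $nb_i$. The isogeny identifies the rational variations of $\cA$ and $\cA'$, and therefore the canonical extensions to $W$ of their Hodge bundles.

Choose a cusp form of weight $kk_0$ which does not vanish at the generic fibre of $\cA'$. Its value on $\cA'$ is a nonzero section $s$ of $\varphi^*A^{\otimes k}$. By (1) and (2),
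\[ \ord_{E_i}(s)\geq m(nb_i)=n\,m(b_i)\geq\frac nc\,\ord_{E_i}(\varphi^*Z). \]
This proves the proposition with $c_g=1/(ck)$.
\end{proof}

\subsection{Application to cubic fourfolds and quartic surfaces}
We prove Theorem \ref{cubic}. Let $\mathsf M$ be the coarse moduli space of smooth cubic fourfolds, or of smooth quartic surfaces. It is affine. Its coordinate ring is generated by finitely many functions $I/\Delta^a$, where $I$ is an invariant with integer coefficients and $\Delta$ is the discriminant.

Let $X$ be the moduli space of such hypersurfaces with a level-$3$ structure on the primitive middle cohomology, twisted to have weight zero. It is a fine moduli scheme over $\bQ$, finite over $\mathsf M$; see \cite{JL}. The generators above therefore define a finite morphism $u:X\to\bA^m$. Let $\bV$ be the variation on the primitive cohomology.

The period map identifies $\mathsf M_\bC$ with $\Gamma\backslash(\cD-\cH)$. Here $\cD$ is a domain of type IV, $\Gamma$ is an arithmetic group, and $\cH$ is a locally finite union of hyperplanes $\delta^\perp$ with $\delta$ rational. For cubic fourfolds this is due to Voisin, Looijenga and Laza \cite{Voi,Loo09,Laz}. For quartic surfaces, $\cH$ consists of the nodal, hyperelliptic and unigonal hyperplanes; see \cite[\S8]{Loo03}.

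We check that $\bV$ degenerates along the whole boundary of $X$. Let $C-\{0\}\to X_\bC$ be a morphism which does not extend over $0$, and assume that its local monodromy is finite. After a base change, the period map near $0$ extends to a map into $\cD$.

If the limit were outside $\cH$, the map to $\mathsf M_\bC$ would extend over $0$. So would the map to $X_\bC$, because $X$ is finite over $\mathsf M$. Hence the limit lies on a hyperplane $\delta^\perp\subset\cH$. The class $\delta$ is Hodge at $0$. It is not Hodge at the nearby points, whose periods avoid $\cH$.

Corollary \ref{finite} now gives an integer $n$, which we take divisible by $3$. We may assume that $S$ contains the archimedean places. Let $F$ over $L$ be as in the theorem. The primitive cohomology is a saturated sublattice, so the Galois group of $L$ also acts trivially on its reduction modulo $n$. Thus $F$ gives a point of $X(n)(L)$.

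At each place outside $S$, the hypersurface $F$ has an integral equation with unit discriminant. So the functions $I/\Delta^a$ take $S$-integral values at $F$, and the point is $S$-integral with respect to $u$. By Corollary \ref{finite} there are only finitely many such points.\qed

\end{document}
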